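\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\E{\mathbb{E}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\T{\mathbb{T}}
\newcommand\C{\mathbb{C}}
\newcommand\F{\mathbb{F}}
\newcommand\XX{\mathrm{X}}
\newcommand\YY{\mathrm{Y}}
\newcommand\ZZ{\mathrm{Z}}
\newcommand\GG{\mathbf{G}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cO{\mathcal{O}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\fJ{\mathfrak{J}}
\newcommand\Mag{\mathsf{M}}
\newcommand\Fr{\mathsf{F}}
\newcommand\Poly{\mathrm{Poly}}
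\newcommand\eps{\varepsilon}

\begin{document}

\title[Word models]{Word models and Abramov extensions for bounded-exponent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of two theorems of Jamneshan, Shalom and Tao on abelian groups of bounded exponent: every ergodic system of order $\le k$ has an Abramov extension of order $\le k$, and every bounded function with large $U^{k+1}$-norm correlates with a polynomial phase of degree $\le k$.

Both are deduced from the general inverse theorem of Candela and Szegedy and an elementary result on triangular systems of difference equations. We show that solutions of such a system come from a function on words in a finite alphabet, and that this function factors through a truncated Magnus expansion.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

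In this paper we give a new proof of the main theorem of Jamneshan, Shalom and Tao \cite{jst}, and of the inverse theorem for the Gowers norms that they derive from it. The proof is organized around the notion of a \emph{word model} (Definition \ref{model-def}). The results we quote are stated in Appendix \ref{quoted}. None of them comes from \cite{jst}, and none is specific to groups of bounded exponent.

\subsection{Measure-preserving systems}

Throughout, $k,m\ge1$ are integers, $\T=\R/\Z$ and $e(\theta)=e^{2\pi i\theta}$. An abelian group is \emph{$m$-torsion} if it is killed by $m$, and has \emph{bounded exponent} if this holds for some $m$. For a map $F$ between abelian groups we write $\partial_hF(x)=F(x+h)-F(x)$, and call $F$ a \emph{polynomial of degree $\le k$} if all its $(k+1)$-fold derivatives vanish. The $\T$-valued polynomials of degree $\le k$ on $G$ form the group $\Poly_{\le k}(G)$.

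\begin{definition}[Order and Abramov systems]
Let $\Gamma$ be a countable abelian group, and let $\XX=(X,\mu,T)$ be an ergodic measure-preserving $\Gamma$-system on a Lebesgue space.
\begin{itemize}
\item[(i)] $\XX$ is \emph{of order $\le k$} if it equals its Host--Kra factor $\ZZ^{\le k}(\XX)$.
\item[(ii)] A measurable $P\colon X\to\T$ is a \emph{polynomial of degree $\le k$} if the function $(T^{\gamma_1}-1)\cdots(T^{\gamma_{k+1}}-1)P$ vanishes almost everywhere for all $\gamma_1,\dots,\gamma_{k+1}\in\Gamma$.
\item[(iii)] $\XX$ is \emph{Abramov of order $\le k$} if these polynomials generate its $\sigma$-algebra modulo null sets.
\end{itemize}
\end{definition}

The two results we reprove are \cite[Theorems 1.10 and 1.11]{jst}.

\begin{theorem}[Abramov extension]\label{main-thm}
Let $\Gamma$ be a countable abelian group of bounded exponent. Then each ergodic $\Gamma$-system of order $\le k$ has an ergodic extension that is Abramov of order $\le k$.
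\end{theorem}

\begin{theorem}[Inverse theorem]\label{inverse-thm}
For each $\delta>0$ there is $\eps=\eps(k,m,\delta)>0$ with the following property. If $G$ is a finite $m$-torsion abelian group and $f\colon G\to\C$ satisfies $|f|\le1$ and $\|f\|_{U^{k+1}(G)}>\delta$, then
\[
|\E_{x\in G}f(x)e(-P(x))|>\eps\qquad\text{for some }P\in\Poly_{\le k}(G).
\]
\end{theorem}

The extension in Theorem \ref{main-thm} cannot be dispensed with \cite{jst-counter}. For $\Gamma=\F_p^\omega$ the theorem is due to Bergelson, Tao and Ziegler \cite{btz} in high characteristic, and to Candela, Gonz\'alez-S\'anchez and Szegedy \cite{cgss-ext} in general.

Theorem \ref{inverse-thm} was proved for prime $m$ by Tao and Ziegler \cite{tz-high,tz-low}, and for square-free $m$ in \cite{cgss-torsion}. For $k=2$ see \cite{jt,cgss-torsion}, and for a quantitative result with $k=3$ and $G=(\Z/2^d\Z)^n$ see \cite{milicevic}. Weaker forms, with a larger degree or with projected polynomials, appear in \cite{jst-td,cgss-torsion}. The recent inverse theorem \cite{cgss-jt} covers all finite abelian groups, but produces nilsequences rather than polynomial phases. As far as we know, \cite{jst} contains the only previous proof of either theorem for general $k$ and $m$.

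\subsection{Triangular functions}

A \emph{cube} in an abelian group $G$ is a map $\omega\mapsto x+\omega\cdot h$ from $\{0,1\}^{k+1}$ to $G$, where $x\in G$ and $h\in G^{k+1}$. The \emph{derivative of $F$ along this cube} is $\partial_{h_1}\cdots\partial_{h_{k+1}}F(x)$.

\begin{definition}[Triangular functions]
Let $A_1,\dots,A_d$ be abelian groups. A function $\phi=(\phi^1,\dots,\phi^d)\colon G\to A_1\times\dots\times A_d$ is \emph{triangular} if, for each $r$, the derivative of $\phi^r$ along a cube depends only on the values of $\phi^1,\dots,\phi^{r-1}$ at the vertices of that cube.
\end{definition}

Morphisms into $k$-step nilspaces are triangular, and this is all that we use about them.

\begin{theorem}[Triangular functions factor through polynomials]\label{technical}
Let $A_1,\dots,A_d$ be compact abelian Lie groups, possibly finite. There is a constant $C=C(k,m,A_1,\dots,A_d)$ such that every triangular function $\phi\colon G\to A_1\times\dots\times A_d$ on a finite $m$-torsion abelian group is a function of a polynomial $P\colon G\to Z$ of degree $\le k$, where $Z$ is an abelian group of order at most $C$.
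\end{theorem}

For balanced nilspace morphisms this statement was proposed in \cite[Question 1.6]{cgss-torsion} as a route to Theorem \ref{inverse-thm}. We prove it directly.

In \cite{jst}, Theorem \ref{main-thm} comes from a nested induction on towers of cocycles. That induction needs integration theorems for exact cocycles, a theory of pure filtered subgroups with equivariant retractions, and a straightening theorem. None of this is used below, and neither is any equidistribution theory for polynomials. Our one deep input is the general inverse theorem of Candela and Szegedy \cite{cs}, which takes the place of the structure theory of Host--Kra factors. We bypass, and do not reprove, the finer descriptions of the extension in \cite{jst} as an exact polynomial tower and as a translational system.

\subsection{An illustrative example}

Suppose that $\phi\colon(\Z/2\Z)^N\to\T$ is a symmetric polynomial of degree $\le k$. Read its argument as a binary word and let $|x|$ be the number of ones. Then $\phi(x)$ is a function of the expansion
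\[
\prod_{i=1}^N(1+x_it)=\sum_r\binom{|x|}{r}t^r ,
\]
where the coefficient of $t^r$ is taken modulo $2^{k+1-r}$ for $r\le k$ and discarded for $r>k$. The remaining coefficients are polynomials of degree $\le k$ in $x$. In the general case the alphabet is a larger finite group, the order of the letters matters, and the product is taken in a noncommutative ring.

\section{Overview of the main steps in the argument}

We prove Theorem \ref{technical} by considering a sequence of counterexamples $\phi_n\colon G_n\to A_1\times\dots\times A_d$.
\begin{itemize}
\item In Section \ref{model-sec} we write $\phi_n$ as a homomorphism $G_n\to H^{N}$ followed by a function $\Phi$ of words. The length $N$ depends on $n$, but the finite alphabet $H$ and the function $\Phi$ do not. The argument is soft: it combines Ramsey's theorem with a topological version of the Mackey group construction.
\item In Section \ref{basis-sec} we construct a basis for the polynomials on a finite abelian $p$-group that respects permutations of the coordinates. This is the arithmetic input, and it replaces the exact roots property of \cite{tz-low}.
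\item In Section \ref{magnus-sec} we use this basis to show that $\Phi$ factors through a truncated Magnus expansion, which is a polynomial of degree $\le k$. This is a dimension subgroup problem. Such statements fail for general groups \cite{rips}, which is why an arithmetic input is needed.
\end{itemize}
Theorems \ref{technical} and \ref{inverse-thm} follow in Section \ref{inverse-sec}. In Section \ref{main-sec} we deduce Theorem \ref{main-thm} from Theorem \ref{inverse-thm}, reversing the order of \cite{jst}.

We write $[x]$ for the basis elements of the group ring $\Z[G]$, and $I(G)$ for its augmentation ideal. A function on $G$ extends linearly to $\Z[G]$, and it has degree $<n$ exactly when it kills $I(G)^n$. Since $I(G)/I(G)^2\cong G$, we have
\begin{equation}\label{torsion}
m^kI(G)\subseteq I(G)^{k+1}\qquad\text{if $G$ is $m$-torsion.}
\end{equation}

\section{Word models: the role of recurrence}\label{model-sec}

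By a \emph{test group} we mean a finite $m$-torsion abelian group. Its \emph{rank} is the least size of a generating set.

In this section $A_1,\dots,A_d$ are finite, $\cA=A_1\times\dots\times A_d$, and $\phi_n\colon G_n\to\cA$ is a sequence of triangular functions on test groups. Fix a non-principal ultrafilter, and say that a property holds for \emph{most} $n$ if it holds on a set in the ultrafilter. Let $\GG$ be the ultraproduct of the $G_n$. The ultralimit $\phi\colon\GG\to\cA$ of the $\phi_n$ is again triangular.

\begin{definition}[Patterns and word models]\label{model-def}
Let $\psi=\lim\psi_n$ be an ultralimit of functions from $G_n$ to a fixed finite set.
\begin{itemize}
\item[(i)] A \emph{pattern} of $\psi$ on a test group $B$ is a function $\psi\circ L$, where $L\colon B\to\GG$ is affine.
\item[(ii)] A \emph{word function} over a test group $H$ is a function $\Phi$ of finite words $x_1\cdots x_N$ with letters in $H$ that is unchanged when letters $0$ are inserted or deleted. Its restriction to $H^N$ is denoted $\Phi_N$.
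\item[(iii)] $\Phi$ is a \emph{word model} for $\psi$ if every $\Phi_N$ is a pattern of $\psi$ and, for most $n$, we have $\psi_n=\Phi_N\circ L_n$ for some $N=N(n)$ and some homomorphism $L_n\colon G_n\to H^N$.
\end{itemize}
\end{definition}

\begin{proposition}[Existence of word models]\label{model}
The function $\phi$ has a word model.
\end{proposition}

Let $\cB_{r,i}$ be the class of finite-valued functions on $\GG$ that are determined by finitely many translates of $\phi^1,\dots,\phi^{r-1}$ and of $i$-fold derivatives of $\phi^r$. Each such function is an ultralimit. The class $\cB_{1,k+1}$ consists of constants, and $\phi\in\cB_{d,0}$. By triangularity, $\cB_{r,k+1}=\cB_{r-1,0}$ for $r>1$. By induction it therefore suffices to fix $r$ and $0\le i\le k$, assume that every function in $\cB\coloneqq\cB_{r,i+1}$ has a word model, and prove the same for $\cB_{r,i}$.

Any member of $\cB_{r,i}$ is a function of a pair $(\psi,\alpha)$, where $\psi\in\cB$ and $\alpha$ is a finite tuple of translates of $i$-fold derivatives of $\phi^r$. We fix $\alpha$, which takes values in a finite power $A$ of $A_r$. Note that $\partial_h\alpha\in\cB$ for all $h\in\GG$.

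For a test group $B$, let $\cQ(B)$ be the set of $q\colon B\to A$ such that for \emph{every} $\psi\in\cB$ there are affine maps $L,L'\colon B\to\GG$ with
\[
\psi\circ L'=\psi\circ L,\qquad \alpha\circ L'-\alpha\circ L=q.
\]
These sets are clearly preserved by composition with affine maps between test groups. Their elements have degree $\le k$: by triangularity, the derivative of $\alpha$ along a cube is determined by the values on that cube of a suitable $\psi\in\cB$.

\begin{lemma}[Mackey group]\label{mackey}
If $q\in\cQ(B)$, $\psi\in\cB$, and $(a,a')$ is a pattern of $(\psi,\alpha)$ on $B$, then so is $(a,a'+q)$. In particular, $\cQ(B)$ is a group.
\end{lemma}

\begin{proof}
Let $\Omega\subseteq\cA^{\GG}$ be the closure of the set of translates of $\phi$. We claim that $\GG$ acts distally on $\Omega$. Given $z\ne z'$ in $\Omega$, let $s$ be the first coordinate in which they differ. By triangularity $z^s-z'^s$ is a non-zero polynomial, so some derivative of it (possibly of order zero) is a non-zero constant. Hence there is a finite subset of $\GG$ on which $z(\cdot+g)$ and $z'(\cdot+g)$ differ for every $g$, as claimed.

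The additive group of affine maps $L\colon B\to\GG$ acts on $\Omega^B$ by translating the $y$-th coordinate by $L(y)$. This action is also distal, so the orbit closure of $(\phi,\dots,\phi)$ is minimal by Theorem \ref{ellis}. Thus there is a finite set $\mathcal K$ of affine maps such that for every $L$ we have
\begin{equation}\label{return}
(\psi,\alpha)\circ(L+K)=(a,a')\qquad\text{for some }K\in\mathcal K.
\end{equation}

Let $\psi'\in\cB$ be the tuple of all the functions $\psi(\cdot+K(y))$ and $\partial_{K(y)}\alpha$ with $K\in\mathcal K$ and $y\in B$. Choose $L,L'$ with $\psi'\circ L'=\psi'\circ L$ and $\alpha\circ L'-\alpha\circ L=q$, and take $K$ as in \eqref{return}. Then $(\psi,\alpha)\circ(L'+K)=(a,a'+q)$.

Applying this twice shows that the finite set $\cQ(B)$, which contains $0$, is closed under addition.
\end{proof}

\begin{proof}[Proof of Proposition \ref{model}]
We must find a word model for $(\psi,\alpha)$, and we are free to enlarge $\psi$ by adjoining further members of $\cB$. Up to isomorphism there are finitely many pairs $(B,q)$ with $B$ of rank $\le k+1$ and $q\notin\cQ(B)$, and each is ruled out by some member of $\cB$. So we may assume:
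\begin{itemize}
\item[$(*)$] if $(a,a')$ and $(a,a'')$ are patterns of $(\psi,\alpha)$ on a test group $B$ of rank $\le k+1$, then $a''-a'\in\cQ(B)$.
\end{itemize}
Let $\Phi$ be a word model for $\psi$ over $H$, with homomorphisms $L_n$.

\smallskip
\noindent\emph{Lifting the model.} We claim that there is an $A$-valued word function $\Phi'$ over $H$ such that every $(\Phi_N,\Phi'_N)$ is a pattern of $(\psi,\alpha)$. Fix $M$, take $N$ large, and choose a pattern $(\Phi_N,a)$ of $(\psi,\alpha)$. Colour each set $S\subseteq\{1,\dots,N\}$ of size at most $M$ by the restriction of $a$ to $H^S$, identified with $H^{|S|}$ in the order-preserving way. Ramsey's theorem gives $M$ coordinates whose subsets of each size are monochromatic. Restricting to them, we obtain a pattern $(\Phi_M,a_M)$ in which $a_M(x)$ depends only on the word $x$ with its zeros deleted. Let $\Phi'$ be a pointwise limit of a subsequence of the $a_M$.

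\smallskip
\noindent\emph{The remainder.} Put $R_n=\alpha_n-\Phi'_N\circ L_n$. By \L o\'s's theorem, the following holds for most $n$: for every $B$ of rank $\le k+1$ and every affine $L\colon B\to G_n$, the function $(\psi_n,\alpha_n)\circ L$ is a pattern of $(\psi,\alpha)$. So is $(\Phi_N,\Phi'_N)\circ L_n\circ L$, and it has the same first component. Hence $R_n\circ L\in\cQ(B)$ by $(*)$. Every cube in $G_n$ is an affine image of a cube in $(\Z/m\Z)^{k+1}$, so $R_n$ has degree $\le k$.

Write $G_n$ as a direct sum of cyclic groups, and $x=\sum_\ell x_\ell$ accordingly. Translation by $x$ is the operator $\prod_\ell(1+\partial_{x_\ell})$, so
\[
R_n(x)=R_n(0)+\sum_{1\le|S|\le k}q_S\bigl((x_\ell)_{\ell\in S}\bigr),\qquad
q_S\bigl((x_\ell)_{\ell\in S}\bigr)\coloneqq\Bigl(\prod_{\ell\in S}\partial_{x_\ell}\Bigr)R_n(0).
\]
Each $q_S$ is defined on a group $B$ of rank $\le k$ and vanishes at $0$. It is a signed sum of functions $R_n\circ L$, so it lies in $\cQ(B)$. Also, for most $n$, $R_n(0)$ equals a fixed constant $c\in\cQ(\{0\})$.

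\smallskip
\noindent\emph{New letters.} There are finitely many pairs $(B,q)$ up to isomorphism with $B$ of rank $\le k$, $q\in\cQ(B)$ and $q(0)=0$. Let $H'$ be the direct sum of one copy of $B$ for each pair, and let $q^*\in\cQ(H')$ be the sum of the corresponding functions $q$. Then $R_n=c+\sum_Sq^*\circ L_S$ for suitable homomorphisms $L_S\colon G_n\to H'$. Define a word function over $H\oplus H'$ by
\[
(x_1,y_1)\cdots(x_N,y_N)\mapsto\Bigl(\Phi(x_1\cdots x_N),\ \Phi'(x_1\cdots x_N)+c+\sum_{j=1}^Nq^*(y_j)\Bigr).
\]
Its restrictions are patterns of $(\psi,\alpha)$ by Lemma \ref{mackey}. Its value on the word $L_n(x)$, followed by the letters $(0,L_S(x))$ in any fixed order, is $(\psi_n(x),\alpha_n(x))$. So it is a word model for $(\psi,\alpha)$.
\end{proof}

\section{A symmetric basis of polynomials: the role of cyclotomy}\label{basis-sec}

Fix a prime $p$ and a finite group $G=\bigoplus_\ell\Z/p^{e_\ell}\Z$. Let $J$ be the set of multi-indices $j$ with $0\le j_\ell<p^{e_\ell}$, and put $|j|=\sum_\ell j_\ell$. By Lucas's theorem the functions $\binom xj=\prod_\ell\binom{x_\ell}{j_\ell}\bmod p$, $j\in J$, are well defined on $G$. They form a basis of the $\F_p$-valued functions. We determine the least degree of a $p^i$-th root of $\frac1p\binom xj$.

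Put $w_0=0$ and $w_b=p^b-p^{b-1}$ for $b\ge1$. Given $j$, for each $\ell$ with $j_\ell\ne0$ define $b_\ell$ by $p^{b_\ell-1}\le j_\ell<p^{b_\ell}$, and put $\tau_\ell=e_\ell-b_\ell$. Set
\[
\beta(s)=\max\bigl(\{0\}\cup\{b_\ell:j_\ell\ne0,\ \tau_\ell\le s\}\bigr),\qquad
D(j,i)=|j|+\sum_{0\le s<i}w_{\beta(s)}.
\]

\begin{theorem}[Symmetric basis]\label{basis}\
\begin{itemize}
\item[(i)] For $j\in J$ and $i\ge0$ there are functions $\Psi_{j,i}\colon G\to\T$ of degree $\le D(j,i)$ with $p^i\Psi_{j,i}=\frac1p\binom xj$. They satisfy $\Psi_{\sigma j,i}(\sigma x)=\Psi_{j,i}(x)$ for every permutation $\sigma$ of the coordinates that preserves the exponents $e_\ell$.
\item[(ii)] If $P\colon G\to\T$ has degree $<n$ and $p^{i+1}P=0$, then $p^iP$ is an integer combination of the functions $\frac1p\binom xj$ with $D(j,i)<n$.
\end{itemize}
\end{theorem}

When all $e_\ell=1$ we have $D(j,i)=|j|+i(p-1)$ for $j\neq0$, and this is the description of non-classical polynomials in \cite[Lemma 1.7]{tz-low}. The one-variable case is close to a lemma of Wilson \cite{wilson}. The dual groups $I(G)^n/I(G)^{n+1}$ were studied by Hales \cite{hales} and by Chang and Tang \cite{chang-tang}; what we need in addition is the symmetry in (i). The Gaussian binomial coefficients used below are the $q$-Mahler basis of \cite{conrad}.

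\subsection{Constructing the roots}

Let $Q$ be an indeterminate, $t=Q-1$, and let $\cO$ be the localization of $\Z[Q]$ at the maximal ideal $(p,t)$. For $b\ge1$ and $s\ge0$ put
\[
N_{b,s}(Q)=\frac{Q^{p^{b+s}}-1}{Q^{p^{b-1}}-1},\qquad\Lambda_{b,s}=\cO/(N_{b,s}).
\]
Thus $N_{b,s}$ is the product of the cyclotomic polynomials of orders $p^b,\dots,p^{b+s}$, and $\Lambda_{b,s}/(t)=\Z/p^{s+1}\Z$. Say that a $\Lambda_{b,s}$-valued function has \emph{level} $\le a$ if, for all $r\ge a$, its $r$-fold derivatives take values in $t^{r-a}\Lambda_{b,s}$. By the Leibniz rule, the level of a product is at most the sum of the levels.

For a rational function $f(v)$ and a finite set $E$ of non-negative integers, consider the divided difference
\begin{equation}\label{dd}
f[E]=\sum_{\gamma\in E}\frac{f(Q^\gamma)}{\prod_{\gamma'\in E\setminus\{\gamma\}}(Q^\gamma-Q^{\gamma'})}
=\frac1{2\pi i}\oint\frac{f(v)\,dv}{\prod_{\gamma\in E}(v-Q^\gamma)} .
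\end{equation}
It lies in $\Z[Q]$ if $f\in\Z[v]$. It is regular at $Q=\zeta$ if $f$ is regular at every $\zeta^\gamma$. If $f$ is regular at $1$, then the value of $f[E]$ at $Q=1$ is the Taylor coefficient of $f$ at $1$ of order $|E|-1$. If $f$ vanishes to order $r$ at $1$, then $f[E]$ vanishes there to order at least $r-|E|+1$.

\begin{lemma}[Three operations]\label{moves}\
\begin{itemize}
\item[(a)] If $0\le j<p^b$ and $b+s\le e$, there is a function $g\colon\Z/p^e\Z\to\Lambda_{b,s}$ of level $\le j$ with $g(x)\equiv\binom xj\bmod t$.
\item[(b)] The substitution $Q\mapsto Q^p$ gives a ring homomorphism $\Lambda_{b,s}\to\Lambda_{b+1,s}$ that does not increase levels and is the identity modulo $t$.
\item[(c)] There is an additive map $\lambda\colon\Lambda_{b,s}\to\Lambda_{b,s+1}$ that increases levels by at most $w_b$ and is the identity modulo $(p,t)$.
\end{itemize}
\end{lemma}

\begin{proof}
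(a) For integers $x\ge0$ let $g(x)=(v^x)[\{0,\dots,j\}]$. At a root $\zeta$ of $N_{b,s}$, the nodes $1,\zeta,\dots,\zeta^j$ are distinct roots of $v^{p^e}-1$. So $g(x+p^e)-g(x)$ vanishes at each such $\zeta$, and is divisible by $N_{b,s}$. Also $\partial_1^rg(x)=(v^x(v-1)^r)[\{0,\dots,j\}]$ is divisible by $t^{r-j}$, and every $r$-fold derivative of $g$ is an integer combination of translates of this one.

(b) This holds because $N_{b,s}(Q^p)=N_{b+1,s}(Q)$ and $t$ divides $Q^p-1$.

(c) Write $N=N_{b,s}$ and $w=w_b$. Let $E$ consist of $p$ and the $w$ integers in $[1,p^b)$ that are prime to $p$. For $f\in\cO$ put
\[
\lambda(f)=-N_{b,s+1}(Q)\cdot(f/N)[E].
\]
We first check that $\lambda(f)\in\cO$. For $p\nmid\gamma$, the quotient $(Q^{\gamma a}-1)/(Q^a-1)$ is a unit of $\cO$ for all $a\ge1$. So $N(Q^\gamma)$ is a unit multiple of $N(Q)$ for these $\gamma$, while $N(Q^p)=N_{b+1,s}(Q)$. Hence every $N(Q^\gamma)$, $\gamma\in E$, divides $N_{b,s+1}$ in $\cO$. The elements of $E$ are distinct modulo $p^b$, so each $Q^\gamma-Q^{\gamma'}$ divides $Q^{p^{b-1}}-1$ in $\cO$. By \eqref{dd}, the denominator of $\lambda(f)$ over $\cO$ therefore divides a power of $Q^{p^{b-1}}-1$. But $f/N$ is regular at the $p^{b-1}$-th roots of unity, hence so is $\lambda(f)$. Thus $\lambda(f)\in\cO$.

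The same argument shows that $f[E]\in\cO$, so $\lambda(Nf)\in(N_{b,s+1})$ and $\lambda$ descends to the quotient rings. Since $|E|=w+1$, we have $\lambda(t^r\cO)\subseteq t^{r-w}\cO$ for $r\ge w$, which gives the bound on levels.

Finally, the cyclotomic polynomial of order $p^c$ is an Eisenstein polynomial in $t$ of degree $w_c$ with constant term $p$. Hence
\[
p^{-s-1}N\equiv U+t^w/p\pmod{t^{w+1}}\qquad\text{with }U\in1+t\Z[t].
\]
The coefficient of $t^w$ in $f/N$ thus lies in $p^{-s-1}(-f(1)/p+\Z_{(p)})$. As $N_{b,s+1}(1)=p^{s+2}$, we get $\lambda(f)(1)\equiv f(1)\bmod p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{basis}(i)]
Take $\Psi_{0,i}=p^{-i-1}$. For $j\ne0$, put $s_\ell=\min(\tau_\ell,i)$ for each $\ell$ with $j_\ell\ne0$, and let $s_*$ be the least $s_\ell$. For $s_*\le s\le i$ let $b(s)=\max\{b_\ell:s_\ell\le s\}$, so that $b(s)=\beta(s)$ when $s<i$. Define $F_s\colon G\to\Lambda_{b(s),s}$ recursively by
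\[
F_s(x)=\lambda(F_{s-1}(x))\prod_{\ell:\,s_\ell=s}g_\ell(x_\ell).
\]
Here $g_\ell\colon\Z/p^{e_\ell}\Z\to\Lambda_{b_\ell,s}$ is given by (a) for the index $j_\ell$, the first factor is omitted when $s=s_*$, and all factors are moved into $\Lambda_{b(s),s}$ by (b). Then $F_i$ has level $\le D(j,i)$ and equals $\binom xj$ modulo $(p,t)$. Reducing modulo $t$ gives a $\Z/p^{i+1}\Z$-valued polynomial of degree $\le D(j,i)$, and we divide it by $p^{i+1}$ to obtain $\Psi_{j,i}$. The construction commutes with permutations of the coordinates.
\end{proof}

\subsection{The roots have least possible degree}

\begin{lemma}[Trading powers of $p$ for degree]\label{trade}
Let $1\le b\le e$, and put $q=p^{b-1}$, $w=w_b$, $\tau=e-b$ and $f=(1+u)^{p^e}-1$. Let $i>\tau$. For $s\ge0$ let $\mathfrak a_s$ be the ideal of $\Z_{(p)}[u]$ generated by the $p^ru^{(s-r)w}$ with $0\le r\le\min(s,\tau)$. Then there is $B\in\Z_{(p)}[u]$ with $B\equiv u^q\bmod p$ such that
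\[
p^iB\in u^q\mathfrak a_i+(f),\qquad p^sB\in\mathfrak a_s+(f)\quad(0\le s<i).
\]
\end{lemma}

\begin{proof}
Consider the valuation $\nu(\sum a_ru^r)=\min_r(r+w\,v_p(a_r))$ on $\Q[u]$. Looking at one monomial at a time, we see that
\begin{equation}\label{member}
\text{if $g\in\Z_{(p)}[u]$, $\nu(g)\ge sw$ and $\operatorname{ord}_ug\ge(s-\tau)w$, then $g\in\mathfrak a_s$.}
\end{equation}
Since $v_p\binom{p^e}{r}=e-v_p(r)$, we have $\nu(f)=q+(\tau+1)w$, and the minimum is attained only at $r=q$ and $r=p^b$.

Put $n=(i-\tau)w$. For $A\in\Q[u]$ of degree $<n$, let $A^\sharp$ be the part of $Af$ in degrees $q,\dots,q+n-1$. If $A\ne0$ and $r$ is the first index at which $\nu(A)$ is attained, then $\nu(Af)$ is attained at $r+q$. So $\nu(A^\sharp)=\nu(A)+\nu(f)$. The linear map $A\mapsto A^\sharp$ is therefore injective, hence bijective, and we can solve
\[
Af=C+p^iu^q+Y,\qquad\deg C<q,\quad\operatorname{ord}_uY\ge q+n,\quad\nu(A)=(i-\tau-1)w .
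\]
The coefficients of $A$ have $p$-adic valuation $>-1$, so $A\in\Z_{(p)}[u]$. Since $\nu(Af)=q+iw$, we have $p^{i+1}\mid C$. Put $B=u^q+p^{-i}C$. Then $p^iB=Af-Y$, and $Y\in u^q\mathfrak a_i$ by \eqref{member}.

For $s<i$ write $A=p^{i-s}A_1+A_2$, where $A_2$ collects the monomials whose coefficient is not divisible by $p^{i-s}$. The value of $\nu(A)$ forces $\operatorname{ord}_uA_2\ge(s-\tau)w$. So the integral polynomial $p^sB-A_1f=p^{s-i}(A_2f-Y)$ lies in $\mathfrak a_s$ by \eqref{member}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{basis}(ii)]
Work in $\Z_{(p)}[G]$. Let $I$ be its augmentation ideal, with $I^a$ the whole ring for $a\le0$. Let $u_\ell=[1_\ell]-[0]$, where $1_\ell$ generates the $\ell$-th summand, and let $u^j=\prod_\ell u_\ell^{j_\ell}$. We claim that for all $j$ and $i$ there is $B\equiv u^j\bmod p$ with
\begin{equation}\label{claim}
p^sB\in I^{D(j,i)-(i-s)w_{b+1}}\quad(0\le s\le i),\qquad\text{where }b=\beta(i-1).
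\end{equation}
This suffices. Indeed, the term of $p^iP$ along $\binom xj$ has coefficient $P(p^iu^j)=P(p^iB)$, which vanishes if $D(j,i)\ge n$.

We induct on $i$. If $b=0$, as is the case for $i=0$, take $B=u^j$. Otherwise choose $\ell$ with $b_\ell=b$ and $\tau=\tau_\ell$ minimal. Then $\tau<i$, $\beta(s)<b$ for $s<\tau$, and $\beta(s)=b$ for $\tau\le s<i$. Let $j'$ be $j$ with its $\ell$-th entry replaced by $0$. With $w=w_b$ and $q=p^{b-1}$ we have
\[
D(j,i)=D(j',\tau)+j_\ell+(i-\tau)w .
\]
By induction there is $B'\equiv u^{j'}\bmod p$ with $p^rB'\in I^{D(j',\tau)-(\tau-r)w}$ for $0\le r\le\tau$. Let $B''$ be given by Lemma \ref{trade} with $e=e_\ell$, and put $B=B'u_\ell^{j_\ell-q}B''(u_\ell)$. For $s<i$, the element $p^sB$ lies in the ideal generated by the $p^rB'u_\ell^{j_\ell-q+(s-r)w}$ with $r\le\min(s,\tau)$. Hence
\[
p^sB\in I^{D(j,i)-(i-s)w-q}.
\]
For $s=i$ the same holds without the term $-q$. Since $w+q=p^b\le w_{b+1}$, this proves \eqref{claim}.
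\end{proof}

\section{From words to polynomials: the role of the Magnus expansion}\label{magnus-sec}

Let $H$ be a test group, and let $W=I(H)$. This is a free abelian group on the elements $\bar x=[x]-[0]$, $x\ne0$. In the tensor ring $\fJ_0=\bigoplus_{r\ge0}W^{\otimes r}$, define for $n\ge1$ the ideal
\[
\fJ_n=\sum I(H)^{n_1}\otimes\dots\otimes I(H)^{n_r},
\]
where the sum is over $r\ge1$ and $n_1,\dots,n_r\ge1$ with $n_1+\dots+n_r\ge n$. Then $\fJ_a\fJ_b\subseteq\fJ_{a+b}$, and $Z\coloneqq\fJ_1/\fJ_{k+1}$ is finite by \eqref{torsion}. The \emph{truncated Magnus expansion} of a word is
\[
\Mag(x_1\cdots x_N)=(1+\bar x_1)\cdots(1+\bar x_N)\bmod\fJ_{k+1}.
\]
It lies in the finite multiplicative group $1+Z$.

\begin{proposition}[Word functions]\label{magnus}
For each $N$, the map $\Mag-1\colon H^N\to Z$ is a polynomial of degree $\le k$. If $\Phi$ is a word function over $H$ and all the $\Phi_N$ are patterns of one triangular function $\phi\colon\GG\to\cA$ with $\cA$ finite, then $\Phi$ is a function of $\Mag$.
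\end{proposition}

Theorem \ref{basis} enters only through the next lemma. Let $\theta$ be the operator on $r$-fold tensors given by $\theta(v_1\otimes\dots\otimes v_r)=[\cdots[[v_1,v_2],v_3],\dots,v_r]$, where $[a,b]=a\otimes b-b\otimes a$. It is an integer combination of permutations of the factors.

\begin{lemma}[Lie elements]\label{lie}
For all $r,n\ge1$ we have $\theta(W^{\otimes r})\cap\fJ_n=\theta(W^{\otimes r}\cap\fJ_n)$.
\end{lemma}

\begin{proof}
Identify $\Z[H]^{\otimes r}$ with $\Z[H^r]$, and put $I=I(H^r)$. The projection onto $W^{\otimes r}$ induced by $[x]\mapsto\bar x$ commutes with $\theta$ and maps $I^n$ into $W^{\otimes r}\cap\fJ_n$, which in turn lies in $I^n$. So it suffices to show that every $a\in\theta(\Z[H^r])\cap I^n$ lies in $\theta(I^n)$.

If not, there are a prime $p$ and a function $F\colon H^r\to\T$ of $p$-power order that kills $\theta(I^n)$ but not $a$. Then $\theta^*F\coloneqq F\circ\theta$ has degree $<n$. We show that any $F$ of $p$-power order with this last property has the form
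\begin{equation}\label{split}
F=P+F_0,\qquad\deg P<n,\quad\theta^*F_0=0 .
\end{equation}
Both summands kill $a$, so this is a contradiction.

Let $\pi$ be the operator of averaging over the elements of $H^r$ of order prime to $p$. Then $1-\pi$ is an idempotent in the augmentation ideal of $\Z_{(p)}[H^r]$, so it annihilates all polynomials of $p$-power order. Hence $\theta^*(F-\pi F)=0$. Replacing $F$ by $\pi F$, we may assume that $H$ is a $p$-group.

Apply Theorem \ref{basis} to $H^r$. Its index set has the form $J=J_0^r$, so $\theta$ acts on $\Z^J=(\Z^{J_0})^{\otimes r}$; let $\theta^\top$ be the transpose. Suppose that $p^{i+1}F=0$, and write $\Psi_c=\sum_jc_j\Psi_{j,i}$ for $c\in\Z^J$. By symmetry, $\theta^*\Psi_c=\Psi_{\theta^\top c}$.

Choose $c$ with $p^iF=p^i\Psi_c$. Split it as $c'+c''$, supported on $\{j:D(j,i)<n\}$ and $\{j:D(j,i)\ge n\}$ respectively. Both sets are invariant under permutations of the $r$ factors. Theorem \ref{basis}(ii), applied to $\theta^*F$, gives $\theta^\top c''\equiv0\bmod p$. The cokernel of $\theta$ on $\Z^J$ is torsion-free by Theorem \ref{magnus-witt}, and hence so is that of $\theta^\top$, which has the same Smith normal form. We can therefore change $c''$ by a multiple of $p$ so that $\theta^\top c''=0$.

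Now $\Psi_{c'}$ has degree $<n$ and $\theta^*\Psi_{c''}=0$. The function $F-\Psi_{c'}-\Psi_{c''}$ is killed by $p^i$, and its image under $\theta^*$ still has degree $<n$. So \eqref{split} follows by induction on the order of $F$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{magnus}]
Let $\Fr$ be the free group on symbols $\langle x\rangle$, $x\in H\setminus\{0\}$, and put $\langle0\rangle=1$. Its abelianization is $W$, and $\Mag$ extends to a homomorphism $\Fr\to1+Z$.

\smallskip
\noindent\emph{A filtration of $\Fr$.} For $n\ge1$, let $\mathsf C^n$ be the group of maps $\{0,1\}^n\to\Fr$ generated under pointwise multiplication by the maps $\omega\mapsto\langle x+\omega\cdot h\rangle$, with $x\in H$ and $h\in H^n$. Let $\Fr_n$ be the group of $g\in\Fr$ such that the map equal to $g$ at $(1,\dots,1)$ and to $1$ elsewhere lies in $\mathsf C^n$.

Freezing a coordinate or adding a dummy coordinate takes generators to generators. It follows that $\Fr=\Fr_1\supseteq\Fr_2\supseteq\cdots$ and $[\Fr_a,\Fr_b]\subseteq\Fr_{a+b}$. Moreover,
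\begin{equation}\label{onto}
\text{the image of $\Fr_n$ in $W$ contains $I(H)^n$.}
\end{equation}
To see this, start with a generator $c$ and, for $i=1,\dots,n$ in turn, replace $c$ by $c\cdot(c|_{\omega_i=0})^{-1}$. The result is trivial away from $(1,\dots,1)$, and its value there has image $[x]\prod_i([h_i]-[0])$.

The maps $\omega\mapsto\sum_{S\subseteq\{1,\dots,k+1\}}a_S\prod_{i\in S}\omega_i$ with $a_S\in\fJ_{|S|}/\fJ_{k+1}$ form a ring. This ring contains $\Mag\circ c$ for each generator $c$ of $\mathsf C^{k+1}$, and hence for every $c\in\mathsf C^{k+1}$, because $1+Z$ is finite. The top coefficient of such a map is zero, so its alternating sum vanishes. This proves the first assertion of the proposition, and shows that $\Fr_{k+1}\subseteq\ker\Mag$.

\smallskip
\noindent\emph{The kernel of $\Mag$ is $\Fr_{k+1}$.} Let $\gamma_r$ be the $r$-th term of the lower central series of $\Fr$, so that $\gamma_{k+1}\subseteq\Fr_{k+1}$. It suffices to show that each $g\in\gamma_r\cap\ker\Mag$, $r\le k$, can be moved into $\gamma_{r+1}$ by an element of $\Fr_{k+1}$. By Theorem \ref{magnus-witt}, the degree $r$ term $a$ of the Magnus expansion of $g$ lies in $\theta(W^{\otimes r})$. It also lies in $\fJ_{k+1}$. By Lemma \ref{lie}, $a$ is a sum of terms $\theta(v_1\otimes\dots\otimes v_r)$ with $v_i\in I(H)^{n_i}$ and $\sum_in_i\ge k+1$. Lift each $v_i$ to $g_i\in\Fr_{n_i}$ by \eqref{onto}, and let $g'$ be the product of the commutators $[\cdots[g_1,g_2],\dots,g_r]$. Then $g'\in\gamma_r\cap\Fr_{k+1}$ has the same degree $r$ term as $g$, so $g(g')^{-1}\in\gamma_{r+1}$.

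\smallskip
\noindent\emph{$\Phi$ factors through $\Fr/\Fr_{k+1}$.} Call the composition of a cube in $\GG$ with $\phi$ a \emph{$\phi$-cube}. By triangularity, two $\phi$-cubes that agree at all vertices but one are equal. Each $\Phi_N$ sends cubes in $H^N$ to $\phi$-cubes.

For words $v,v'$ and a letter $x$, put $a_n=\Phi(vx^nv')$. Inserting the letters $\omega_1x,\dots,\omega_{k+1}x$ after $vx^n$ shows that $\omega\mapsto a_{n+\omega_1+\dots+\omega_{k+1}}$ is a $\phi$-cube. So any $k+1$ consecutive terms of $(a_n)$ determine the next term and the previous term. The sequence is therefore periodic with period $\kappa=(|\cA|^{k+1})!$. Thus $\Phi$ is well defined on the group $\langle\,\langle x\rangle\mid\langle x\rangle^\kappa=1\,\rangle$, and we pull it back to $\Fr$.

Modulo these relations, each $c\in\mathsf C^{k+1}$ is a product of generators, that is, a cube in some $H^N$. Hence $\Phi\circ c$ is a $\phi$-cube. For $v\in\Fr$ and $g\in\Fr_{k+1}$, both $(v,\dots,v,v)$ and $(v,\dots,v,vg)$ lie in $\mathsf C^{k+1}$. So $\Phi(vg)=\Phi(v)$, and $\Phi$ is a function of $\Mag$.
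\end{proof}

\section{The inverse theorem for the Gowers norms}\label{inverse-sec}

\begin{proof}[Proof of Theorem \ref{technical}]
Suppose first that the $A_r$ are finite. If the theorem fails, there are triangular functions $\phi_n$ on test groups such that $\phi_n$ is not a function of any polynomial of degree $\le k$ into a group of order at most $n$. By Propositions \ref{model} and \ref{magnus}, for most $n$ the function $\phi_n$ is a function of $(\Mag-1)\circ L_n$. This is a polynomial of degree $\le k$ into a finite group $Z$ that does not depend on $n$, a contradiction.

We reduce the general case to this one; compare \cite[Theorem 2.3]{cgss-torsion}. Each $\phi^r$ takes boundedly many values, by induction on $r$. Indeed, sort the $x\in G$ into boundedly many classes according to the tuple $(\phi^s(ax))_{s<r,\,a\in\Z/m\Z}$. If $x$ and $x'$ are in the same class, then $a\mapsto\phi^r(ax)-\phi^r(ax')$ is a polynomial of degree $\le k$ on $\Z/m\Z$ that vanishes at $0$. By \eqref{torsion}, $\phi^r(x)-\phi^r(x')$ lies in the finite group of elements of $A_r$ killed by $m^k$.

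Let $S_r$ be the set of values of $\phi^r$. Consider the abelian group with generators $S_r$, subject to all equalities between two sums of $2^{k+1}$ generators that hold in $A_r$. The set $S_r$ embeds in this finitely generated group, hence also in some finite quotient $A'_r$. Only finitely many presentations arise, so the $A'_r$ can be chosen from a finite list. If the derivatives of $\phi^r$ along two cubes agree in $A_r$, they also agree in $A_r'$. So $\phi$, viewed as a map into $A'_1\times\dots\times A'_d$, is still triangular, and the finite case applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inverse-thm}]
By Theorem \ref{cs-thm}, $f$ has correlation at least $\delta^{2^{k+1}}/2$ with a $1$-bounded function of a triangular map, whose target belongs to a finite list. By Theorem \ref{technical} this function equals $F\circ P$, where $P\colon G\to Z$ has degree $\le k$, $|F|\le1$, and $|Z|\le C=C(k,m,\delta)$. Expanding $F$ in characters, we find a homomorphism $\xi\colon Z\to\T$ with
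\[
|\E_{x\in G}f(x)e(-\xi(P(x)))|\ge\delta^{2^{k+1}}/(2C).\qedhere
\]
\end{proof}

\section{Proof of main theorem}\label{main-sec}

We attach polynomials to the system until no further correlation can be gained. This is the method of sated extensions of Austin \cite{austin}. A passage from a finitary inverse theorem to an ergodic one appears, for $\Z$-actions, in \cite{tao-blog}.

Let $\Gamma$ be $m$-torsion. By Pr\"ufer's theorem it is a direct sum of cyclic groups, so it is an increasing union of finite direct summands $\Gamma_n$. The group $K=\Poly_{\le k}(\Gamma)$ is compact and metrizable under pointwise convergence, and $\Gamma$ acts on it by translating the argument. Passing to a topological model, we may assume that each of our systems is a continuous action on a compact metric space.

\begin{lemma}[Joining with a polynomial]\label{joining}
Let $\YY=(Y,\nu,T)$ be an ergodic $\Gamma$-system, and let $g\in L^\infty(\YY)$ have $\|g\|_{U^{k+1}(\YY)}>0$. Then there is an invariant probability measure $\nu'$ on $Y\times K$ with marginal $\nu$ such that $\int g(y)e(-P(0))\,d\nu'(y,P)\ne0$.
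\end{lemma}

\begin{proof}
Assume that $|g|\le1$, and put $\delta=\|g\|_{U^{k+1}(\YY)}$. The average in \eqref{seminorm} is non-increasing in each $n_i$, because averaging in $h_i$ alone gives the squared norm of a projection onto the $\Gamma_{n_i}$-invariant functions. Taking all $n_i=n$ and writing $g_y(\gamma)=g(T^\gamma y)$, we obtain
\[
\int\|g_y\|_{U^{k+1}(\Gamma_n)}^{2^{k+1}}\,d\nu(y)\ge\delta^{2^{k+1}}.
\]
So $\|g_y\|_{U^{k+1}(\Gamma_n)}>\delta/2$ on a set of measure at least $\delta^{2^{k+1}}/2$.

Choose $P_y\in\Poly_{\le k}(\Gamma_n)$ to maximize $\operatorname{Re}\E_{\gamma\in\Gamma_n}g_y(\gamma)e(-P_y(\gamma))$. This can be done measurably, since there are finitely many polynomials modulo constants. The maximum is always non-negative. By Theorem \ref{inverse-thm}, its integral is at least some $c>0$ independent of $n$.

Extend $P_y$ to $\Gamma$ by projecting onto $\Gamma_n$. Let $\nu_n$ be the law of $(T^\gamma y,P_y(\cdot+\gamma))$, where $y$ has law $\nu$ and $\gamma$ is independent and uniform in $\Gamma_n$. Then $\nu_n$ is $\Gamma_n$-invariant, has marginal $\nu$, and satisfies $\operatorname{Re}\int g(y)e(-P(0))\,d\nu_n\ge c$. Let $\nu'$ be a weak limit point of the $\nu_n$. The inequality persists, because the marginal is fixed and $g$ is a limit in $L^1(\nu)$ of continuous functions.
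\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}]
Let $\XX=(X,\mu,T)$ be ergodic of order $\le k$, and let $f_1,f_2,\dots$ be $1$-bounded functions with dense span in $L^2(\mu)$. Consider invariant probability measures $\nu$ on $X\times K^S$ with marginal $\mu$, where $S$ is any countable set. Define the energy of $\nu$ to be
\[
\sum_j2^{-j}\,\|\E_\nu(f_j\mid K^S)\|_{L^2(\nu)}^2 .
\]
The supremum of the energy is attained: take the relatively independent joining over $X$ of a maximizing sequence. Almost every ergodic component of a maximizer has marginal $\mu$. The average energy of these components is at least that of the maximizer, since any approximation to $f_j$ by a function on $K^S$ can be used in each component. So there is an ergodic maximizer $\nu$. Let $\YY$ be the corresponding system.

The coordinate functions $P_s(\gamma)$ on $K^S$ are polynomials of degree $\le k$ on $\YY$. Together with $\XX$ they generate $\YY$, so $\YY$ is of order $\le k$ by Proposition \ref{hk}. Suppose that $g=f_j-\E_\nu(f_j\mid K^S)$ is non-zero for some $j$. Then $\|g\|_{U^{k+1}(\YY)}>0$. Lemma \ref{joining} gives a measure on $X\times K^S\times K$, extending $\nu$, for which $g$ is not orthogonal to the functions on $K^S\times K$. This measure has larger energy than $\nu$, which is impossible.

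Hence every $f_j$ is measurable with respect to $K^S$. Thus the ergodic extension $\YY$ of $\XX$ is generated by polynomials of degree $\le k$.
\end{proof}

\appendix
\section{Results quoted from the literature}\label{quoted}

\begin{theorem}[Candela--Szegedy]\label{cs-thm}
For each $k\ge1$ and $0<\delta\le1$ there is a finite list of products $\cA=A_1\times\dots\times A_k$ of compact abelian Lie groups with the following property. If $G$ is a finite abelian group, $|f|\le1$ and $\|f\|_{U^{k+1}(G)}\ge\delta$, then there are $\cA$ in the list, a triangular $\phi\colon G\to\cA$, and $F\colon\cA\to\C$ with $|F|\le1$ such that
\[
\bigl|\E_{x\in G}f(x)\overline{F(\phi(x))}\bigr|\ge\delta^{2^{k+1}}/2 .
\]
\end{theorem}

\begin{proof}
By \cite[Theorems 1.6 and 5.2]{cs}, this holds with $\phi$ a morphism into one of finitely many $k$-step compact nilspaces $X$ of finite rank. By \cite[Theorem 3.2.19]{candela}, $X$ is the top of a tower of nilspaces $X=X_k\to\dots\to X_0=\mathrm{pt}$, where $X_r$ is a principal bundle over $X_{r-1}$ with some structure group $A_r$. Finite rank means that the $A_r$ are compact abelian Lie groups. Two cubes of $X_r$ above the same cube of $X_{r-1}$ differ by an $A_r$-valued map whose alternating sum vanishes on every $(r+1)$-dimensional face. Choosing arbitrary sections identifies $X$ with the set $A_1\times\dots\times A_k$, and makes every morphism triangular.
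\end{proof}

\begin{theorem}[Ellis; see {\cite[Chapter 5]{auslander}}]\label{ellis}
If a group acts distally by homeomorphisms on a compact Hausdorff space, then every orbit closure is minimal.
\end{theorem}

\begin{theorem}[Magnus, Witt; see {\cite[Part I, Chapter IV]{serre}}]\label{magnus-witt}
Let $\Fr$ be a free group of finite rank, with lower central series $(\gamma_r)$ and abelianization $g\mapsto\bar g\in V$. Then $\theta(V^{\otimes r})$ is a direct summand of $V^{\otimes r}$. The Magnus expansion, which sends each free generator $g$ to $1+\bar g$ in the completed tensor ring of $V$, sends $\gamma_r$ to elements $1+a+(\text{higher terms})$ with $a\in\theta(V^{\otimes r})$. The resulting map $\gamma_r\to\theta(V^{\otimes r})$ is a homomorphism with kernel $\gamma_{r+1}$, and it takes $[\cdots[g_1,g_2],\dots,g_r]$ to $\theta(\bar g_1\otimes\dots\otimes\bar g_r)$.
\end{theorem}

For an ergodic $\Gamma$-system $\YY=(Y,\nu,T)$, a F\o lner sequence $(\Gamma_n)$, and $\Delta_hg=(g\circ T^h)\bar g$, the Gowers--Host--Kra seminorm is given by
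\begin{equation}\label{seminorm}
\|g\|_{U^{k+1}(\YY)}^{2^{k+1}}=\lim_{n_{k+1}\to\infty}\cdots\lim_{n_1\to\infty}\E_{h_1\in\Gamma_{n_1},\dots,h_{k+1}\in\Gamma_{n_{k+1}}}\int\Delta_{h_1}\cdots\Delta_{h_{k+1}}g\,d\nu .
\end{equation}

\begin{proposition}[Host--Kra factors; see {\cite[\S4]{hk}, \cite[Appendix A]{btz}}]\label{hk}
A function $g\in L^\infty(\YY)$ has $\|g\|_{U^{k+1}(\YY)}=0$ if and only if $\E(g\mid\ZZ^{\le k}(\YY))=0$. Every factor of $\YY$ of order $\le k$, and every polynomial of degree $\le k$ on $\YY$, is measurable with respect to $\ZZ^{\le k}(\YY)$.
\end{proposition}

\begin{thebibliography}{99}

\bibitem{auslander} J.~Auslander, \emph{Minimal flows and their extensions}, North-Holland, 1988.

\bibitem{austin} T.~Austin, Pleasant extensions retaining algebraic structure, I, \emph{J. Anal. Math.} 125 (2015), 1--36.

\bibitem{btz} V.~Bergelson, T.~Tao and T.~Ziegler, An inverse theorem for the uniformity seminorms associated with the action of $\F_p^\infty$, \emph{Geom. Funct. Anal.} 19 (2010), 1539--1596.

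\bibitem{candela} P.~Candela, Notes on nilspaces: algebraic aspects, \emph{Discrete Anal.} 2017:15.

\bibitem{cgss-ext} P.~Candela, D.~Gonz\'alez-S\'anchez and B.~Szegedy, On measure-preserving $\F_p^\omega$-systems of order $k$, preprint, 2023.

\bibitem{cgss-torsion} P.~Candela, D.~Gonz\'alez-S\'anchez and B.~Szegedy, On the inverse theorem for Gowers norms in abelian groups of bounded torsion, arXiv:2311.13899.

\bibitem{cgss-jt} P.~Candela, D.~Gonz\'alez-S\'anchez and B.~Szegedy, A proof of the Jamneshan--Tao conjecture by embedding nilspaces in nilmanifolds, arXiv:2611.17567.

\bibitem{cs} P.~Candela and B.~Szegedy, Regularity and inverse theorems for uniformity norms on compact abelian groups and nilmanifolds, \emph{J. Reine Angew. Math.} 789 (2022), 1--42.

\bibitem{chang-tang} S.~Chang and G.~Tang, A basis for augmentation quotients of finite abelian groups, \emph{J. Algebra} 327 (2011), 466--488.

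\bibitem{conrad} K.~Conrad, A $q$-analogue of Mahler expansions I, \emph{Adv. Math.} 153 (2000), 185--230.

\bibitem{hales} A.~W.~Hales, Stable augmentation quotients of abelian groups, \emph{Pacific J. Math.} 118 (1985), 401--410.

\bibitem{hk} B.~Host and B.~Kra, Nonconventional ergodic averages and nilmanifolds, \emph{Ann. of Math.} 161 (2005), 397--488.

\bibitem{jst-counter} A.~Jamneshan, O.~Shalom and T.~Tao, A Host--Kra $\F_2^\omega$-system of order $5$ that is not Abramov of order $5$, and non-measurability of the inverse theorem for the $U^6(\F_2^n)$ norm, preprint, 2023.

\bibitem{jst-td} A.~Jamneshan, O.~Shalom and T.~Tao, The structure of totally disconnected Host--Kra--Ziegler factors, and the inverse theorem for the $U^k$ Gowers uniformity norms on finite abelian groups of bounded torsion, arXiv:2303.04860.

\bibitem{jst} A.~Jamneshan, O.~Shalom and T.~Tao, Polynomial towers and inverse Gowers theory for bounded-exponent groups, arXiv:2601.00961.

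\bibitem{jt} A.~Jamneshan and T.~Tao, The inverse theorem for the $U^3$ Gowers uniformity norm on arbitrary finite abelian groups: Fourier-analytic and ergodic approaches, \emph{Discrete Anal.} 2023:11.

\bibitem{milicevic} L.~Mili\'cevi\'c, General inverse theory for the $\mathsf U^4$ norm, arXiv:2601.01682.

\bibitem{rips} E.~Rips, On the fourth integer dimension subgroup, \emph{Israel J. Math.} 12 (1972), 342--346.

\bibitem{serre} J.-P.~Serre, \emph{Lie algebras and Lie groups}, Lecture Notes in Math. 1500, Springer, 1992.

\bibitem{tao-blog} T.~Tao, Deducing a weak ergodic inverse theorem from a combinatorial inverse theorem, blog post, 2015.

\bibitem{tz-high} T.~Tao and T.~Ziegler, The inverse conjecture for the Gowers norm over finite fields via the correspondence principle, \emph{Anal. PDE} 3 (2010), 1--20.

\bibitem{tz-low} T.~Tao and T.~Ziegler, The inverse conjecture for the Gowers norm over finite fields in low characteristic, \emph{Ann. Comb.} 16 (2012), 121--188.

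\bibitem{wilson} R.~M.~Wilson, A lemma on polynomials modulo $p^m$ and applications to coding theory, \emph{Discrete Math.} 306 (2006), 3154--3165.

\end{thebibliography}

\end{document}
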